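\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Faber--Krahn inequality for wavelet transforms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wavelet transform, optimal concentration, hyperbolic space, Riesz transforms}

\begin{abstract}
Let $W_\psi$ be the wavelet transform on $L^2(\R^n)$, $n\ge2$, and let $\tau$ be
the hyperbolic measure on the upper half-space. We consider the problem of maximizing
\[
R_\psi(f,\Omega)=\frac{\int_\Omega|W_\psi f|^2\,d\tau}{\int|W_\psi f|^2\,d\tau}
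\]
over all $f$ and all $\Omega$ with $\tau(\Omega)=s$. We solve it exactly, for every
$n$ and $s$, for a sequence of isotropic vector-valued windows formed by a Poisson
wavelet and its iterated Riesz transforms. The extremal sets are the hyperbolic balls.

We also study the scalar windows $\widehat\psi(\xi)=|\xi|^\beta K_{n/2}(|\xi|)$, for
which Kalaj and Ramos asked for the extremal sets. Here no hyperbolic ball is ever
extremal. However, if $n/2<\beta<n$, then extremal sets of large measure are
asymptotically hyperbolic balls, and we find the sharp asymptotics of the optimal
concentration.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\HH=\R^n\times(0,\infty)$, let $d\tau=t^{-n-1}dy\,dt$, and let
\[
W_\psi f(y,t)=t^{-n/2}\int_{\R^n}f(x)\,\overline{\psi\Big(\frac{x-y}{t}\Big)}\,dx
\]
be the wavelet transform with an admissible window $\psi$. How much of the energy of
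$W_\psi f$ can lie in a set of measure $s$, and which sets carry the most? For $n=1$
this question goes back to L.~D.~Abreu and M.~D\"orfler \cite{AD}. J.~P.~G.~Ramos and
P.~Tilli \cite{RT} answered it for the Cauchy wavelets: the best sets are hyperbolic
discs. They adapted the method of F.~Nicola and P.~Tilli \cite{NT}, which combines the
isoperimetric inequality with the subharmonicity of $\log|F|$ for holomorphic $F$.

The same method led to the Wehrl-type inequalities of A.~Kulikov \cite{Ku} and
R.~Frank \cite{Fr}, and to the stability theorem of \cite{GKMR}. In higher dimensions
it has been applied to log-subharmonic functions \cite{Ka,KR,KNOT} and to holomorphic
functions on the complex ball (see \cite{Ka2}). To our knowledge, none of these results
gives a sharp theorem for $W_\psi$ when $n\ge2$. D.~Kalaj and J.~P.~G.~Ramos \cite{KR}
found an obstruction. They showed that the radial windows with hyperbolic harmonic
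transforms are given by $\widehat\psi(\xi)=|\xi|^\beta K_{n/2}(|\xi|)$, and that these
transforms are not log-subharmonic. They left open the description of the extremal
sets in higher dimensions, even for these windows.

In this paper we prove a sharp Faber--Krahn inequality for wavelet transforms in every
dimension, with all cases of equality (Theorem~\ref{thm:main}). A Cauchy wavelet
consists of a Poisson wavelet and its Hilbert transform. We replace the Hilbert
transform by the Riesz transforms of order up to $k$, so that $W_\psi f$ is a power of
$t$ times the $k$-th gradient of a harmonic function. A theorem of A.~P.~Calder\'on and
A.~Zygmund \cite{CZ} then takes the place of log-subharmonicity. For a suitable order
of the Poisson wavelet, it becomes a differential inequality for $|W_\psi f|$ that is
invariant under all isometries of $\HH$, and the Poisson wavelet itself gives equality.

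We then turn to the scalar windows of \cite{KR}. For them a hyperbolic ball is never
extremal, whatever its radius (Theorem~\ref{thm:never}). For $n/2<\beta<n$ we determine
the optimal concentration as $s\to\infty$, with its exact constant, and prove that
extremal sets differ from balls by a set of measure $o(s)$ (Theorem~\ref{thm:large}).
The balls arise here from the optimizers of the Hardy--Littlewood--Sobolev inequality.

Section~2 introduces the windows and the differential inequality. Section~3 proves the
main theorem. Section~4, which does not depend on Section~3, treats the hyperbolic
harmonic windows.

\section{Preliminaries}

\subsection{The hyperbolic half-space}
From now on $n\ge2$. We give $\HH$ the metric $t^{-2}(dy^2+dt^2)$. Its volume is
$\tau$, and in terms of the Euclidean operators on $\R^{n+1}$,
\[
|\nabla_hu|=t|\nabla u|,\qquad \Delta_h=t^2\Delta-(n-1)t\,\partial_t .
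\]
The distance $d$ from $(y,t)$ to $o=(0,1)$ satisfies
\begin{equation}\label{dist}
\cosh d=\frac{|y|^2+t^2+1}{2t},\qquad \cosh^2\frac d2=\frac{|y|^2+(t+1)^2}{4t}.
\end{equation}
A ball of radius $R$ has measure $|S^n|\int_0^R\sinh^nr\,dr$. Let $I(s)$ be the
perimeter of a ball of measure $s$. By the isoperimetric inequality of E.~Schmidt
\cite{Sch}, every smooth bounded set of measure $s$ has perimeter at least $I(s)$.
A direct computation gives
\begin{equation}\label{conf}
(\Delta_h+\mu)\big(t^{(n-1)/2}h\big)=t^{(n+3)/2}\Delta h,\qquad \mu=\frac{n^2-1}4 .
\end{equation}

\subsection{Wavelet transforms}
We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. A window $\psi\in L^2(\R^n)$ may
take values in $\C^N$, and then so does
\[
W_\psi f(y,t)=(2\pi)^{-n}t^{n/2}\int\widehat f(\xi)\,\overline{\widehat\psi(t\xi)}\,
e^{iy\cdot\xi}\,d\xi .
\]
The window is admissible if $C_\psi=\int_0^\infty|\widehat\psi(t\xi)|^2\,dt/t$ is
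finite, positive and independent of $\xi\ne0$. Plancherel's theorem then gives
$\|W_\psi f\|^2_{L^2(\tau)}=C_\psi\|f\|_2^2$. With $R_\psi$ as in the abstract, put
\[
\lambda_\psi(\Omega)=\sup_{f\neq0}R_\psi(f,\Omega),\qquad
\Lambda_\psi(s)=\sup_{\tau(\Omega)=s}\lambda_\psi(\Omega).
\]
If $\tau(\Omega)<\infty$, the operator $W_\psi^*1_\Omega W_\psi$ has finite trace, so
the first supremum is attained at an eigenfunction. If $\psi$ is real, this
eigenfunction can be chosen real.

For $(b,\ell)\in\HH$ let $\pi(b,\ell)f(x)=\ell^{-n/2}f((x-b)/\ell)$. Then
\[
W_\psi\pi(b,\ell)f(y,t)=W_\psi f\big((y-b)/\ell,\;t/\ell\big).
\]
These \emph{affine maps} of $\HH$ are isometries and act transitively. We have
$|W_\psi f|\le\|\psi\|_2\|f\|_2$. Approximating $\widehat f$ and $\widehat\psi$ by
elements of $C_c^\infty(\R^n\setminus\{0\})$ shows that $W_\psi f$ tends to zero at
infinity in $\HH$. For all windows below, $W_\psi f$ is real analytic.

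\subsection{The Riesz--Poisson windows}
For an integer $k\ge2$ define $f_k$ and $\psi_k$ by
\begin{equation}\label{window}
\widehat{f_k}(\xi)=|\xi|^{(k-1)/2}e^{-|\xi|},\qquad
\widehat{\psi_k}(\xi)=\widehat{f_k}(\xi)\,\Big(\frac{i\xi}{|\xi|},\,1\Big)^{\otimes k}
\in(\C^{n+1})^{\otimes k}.
\end{equation}
Thus $f_k$ is a radial Poisson wavelet. Up to sign, the components of $\psi_k$ are
$f_k$ and its iterated Riesz transforms of order at most $k$. Windows built from Riesz
transforms are standard in image analysis \cite{FS,UV}. The window $\psi_k$ is real,
and it is admissible because $k>1$. It is isotropic: rotating $f$ rotates
$|W_{\psi_k}f|$. We abbreviate $W_k=W_{\psi_k}$.

If $|\xi|^{-(k+1)/2}\widehat f$ is locally integrable, then
\begin{equation}\label{grad}
W_kf=(-1)^k\,t^{(n+k-1)/2}\,\nabla^kU,\qquad
U=(2\pi)^{-n}\int|\xi|^{-(k+1)/2}\widehat f(\xi)\,e^{iy\cdot\xi-t|\xi|}\,d\xi .
\end{equation}
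Here $U$ is harmonic in the Euclidean sense, and $\nabla^kU$ is the tensor of all its
derivatives of order $k$ in $(y,t)$.

For $f=f_k$, the function $U$ is a multiple of $(|y|^2+(t+1)^2)^{(1-n)/2}$. By
homogeneity and rotation invariance, $\big|\nabla^k|z|^{1-n}\big|$ is a positive
multiple of $|z|^{1-n-k}$ on $\R^{n+1}\setminus\{0\}$. Hence \eqref{dist} gives
\begin{equation}\label{radial}
|W_kf_k|=c\,\big(\cosh(d/2)\big)^{-(n+k-1)},\qquad c>0 .
\end{equation}

\subsection{Subharmonicity}
We use the following theorem of Calder\'on and Zygmund \cite{CZ}, whose case $k=1$ is
due to E.~M.~Stein and G.~Weiss \cite{SW}. \emph{If $U$ is real and harmonic in an open
subset of $\R^{n+1}$, then $|\nabla^kU|^q$ is subharmonic for}
\[
q=\frac{n-1}{n+k-1}.
\]

\begin{lemma}\label{lem:sub}
Let $f\in L^2(\R^n)$ and $v=|W_kf|^q$. Then $\Delta_hv+\mu v\ge0$ on $\{v>0\}$.
Equality holds when $f=f_k$.
\end{lemma}

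\begin{proof}
Write $v=t^{(n-1)/2}h$. By \eqref{conf} it suffices to show that $h$ is subharmonic.
Suppose first that $\widehat f$ vanishes near the origin. Since $q(n+k-1)=n-1$, formula
\eqref{grad} gives $h=|\nabla^kU|^q$. Let $h_1,h_2$ be the corresponding functions for
the real and imaginary parts of $U$, which are subharmonic by the theorem above. Then
$h=(h_1^{2/q}+h_2^{2/q})^{q/2}$ is a convex nondecreasing function of $(h_1,h_2)$, so
it is subharmonic. The general case follows by locally uniform approximation. For
$f=f_k$, the function $h$ is a multiple of the harmonic function
$(|y|^2+(t+1)^2)^{(1-n)/2}$.
\end{proof}

\section{Main theorem}

We can now solve the concentration problem for the windows \eqref{window}.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k\ge2$ be integers, let $s>0$, and let $R$ be the radius of a
hyperbolic ball of measure $s$. For every nonzero $f\in L^2(\R^n)$ and every measurable
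$\Omega\subset\HH$ with $\tau(\Omega)=s$,
\begin{equation}\label{main}
R_{\psi_k}(f,\Omega)\le
\frac{\int_0^{\tanh(R/2)}r^n(1-r^2)^{k-2}\,dr}{\int_0^1r^n(1-r^2)^{k-2}\,dr}.
\end{equation}
Equality holds if and only if, for some $(b,\ell)\in\HH$, the function $f$ is a
multiple of $\pi(b,\ell)f_k$ and $\Omega$ is, up to a null set, the ball of radius $R$
centered at $(b,\ell)$.
\end{theorem}

For $k=2$ and $U$ as in \eqref{grad}, the inequality reads
\[
\int_\Omega|\nabla^2U|^2\,dy\,dt\le\tanh^{n+1}(R/2)\int_\HH|\nabla^2U|^2\,dy\,dt .
\]

The proof needs two ingredients. The first is the case of equality in the bound for
point evaluations.

\begin{lemma}\label{lem:point}
The quotient $|W_kf(o)|/\|f\|_2$ is maximal exactly when $f$ is a nonzero multiple
of $f_k$.
\end{lemma}

\begin{proof}
For $\omega\in S^{n-1}$ let
$h(\omega)=\int_0^\infty\widehat f(r\omega)\widehat{f_k}(r\omega)r^{n-1}dr$. By
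\eqref{window},
\[
|W_kf(o)|^2=(2\pi)^{-2n}\iint h(\omega)\overline{h(\omega')}\,
(1+\omega\cdot\omega')^k\,d\omega\,d\omega' .
\]
The kernel is symmetric and positive almost everywhere, and its integral in $\omega'$
is a constant $M$. Since
$2\operatorname{Re}h(\omega)\overline{h(\omega')}\le|h(\omega)|^2+|h(\omega')|^2$, the
double integral is at most $M\int|h|^2$, with equality only for constant $h$. It
remains to apply the Cauchy--Schwarz inequality in $r$, which is an equality only if
$\widehat f$ is proportional to $\widehat{f_k}$ on almost every ray.
\end{proof}

The second ingredient is a monotonicity property of decreasing rearrangements, which we
denote by a star. It replaces the one used for log-subharmonic functions in
\cite{Ku,KNOT}. Its proof follows the comparison arguments of G.~Talenti \cite{Ta} and
G.~Chiti \cite{Ch}.

\begin{proposition}\label{prop:mono}
For every nonzero $f\in L^2(\R^n)$, the quotient $|W_kf|^*/|W_kf_k|^*$ is nondecreasing
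on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $v=|W_kf|^q$ and $v_0=|W_kf_k|^q$, and put
\[
m(c)=\tau\{v>c\},\qquad A(s)=\int_0^sv^*,\qquad B(s)=\int_0^sv_0^* .
\]
The function $|W_kf|^2$ is real analytic, not identically zero, and tends to zero at
infinity. So its level sets are null, $m$ is a continuous decreasing bijection from
$(0,\max v]$ onto $[0,\infty)$, and $v^*$ is its inverse.

By Sard's theorem, almost every $c\in(0,\max v)$ is a regular value of $v$. For such
$c$, the divergence theorem and Lemma~\ref{lem:sub} give
\[
\int_{\{v=c\}}|\nabla_hv|=-\int_{\{v>c\}}\Delta_hv\,d\tau\le\mu A(m(c)),
\]
where the integral on the left is taken with respect to hyperbolic surface measure.
The isoperimetric inequality, the Cauchy--Schwarz inequality and the coarea formula now
give, for almost every $c$,
\[
I(m(c))^2\le\int_{\{v=c\}}|\nabla_hv|\int_{\{v=c\}}|\nabla_hv|^{-1}
\le-\mu A(m(c))\,m'(c).
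\]
Divide by $I(m(c))^2$ and integrate in $c$. For $0<s_1<s_2$ we obtain
\[
0\le v^*(s_1)-v^*(s_2)\le\int_{s_1}^{s_2}\mu A\,I^{-2}\,ds .
\]
Thus $A'=v^*$ is locally Lipschitz. By \eqref{radial} and Lemma~\ref{lem:sub}, $v_0$ is
a radially decreasing solution of $\Delta_hv_0+\mu v_0=0$, so for $v_0$ each step is an
equality. Therefore
\[
A''\ge-\mu I^{-2}A\quad\text{a.e.},\qquad B''=-\mu I^{-2}B .
\]
The function $A'B-AB'$ vanishes at $0$ and has derivative $A''B-AB''\ge0$, so it is
nonnegative. Since $B'>0$, it follows that
\[
(B')^2\Big(\frac{A'}{B'}\Big)'=A''B'-A'B''\ge\mu I^{-2}(A'B-AB')\ge0 .
\]
Hence $v^*/v_0^*$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=(|W_kf|^*)^2$ and $F_0=(|W_kf_k|^*)^2$. By Proposition~\ref{prop:mono},
\begin{equation}\label{cheb}
\frac{\int_0^sF}{\int_0^sF_0}\le\frac{F(s)}{F_0(s)}\le
\frac{\int_s^\infty F}{\int_s^\infty F_0}.
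\end{equation}
Consequently
\[
R_{\psi_k}(f,\Omega)\le\frac{\int_0^sF}{\int_0^\infty F}\le
\frac{\int_0^sF_0}{\int_0^\infty F_0}.
\]
By \eqref{radial}, the last quotient is attained by $f_k$ on the ball of radius $R$
centered at $o$. The substitution $r=\tanh(d/2)$ shows that it equals the right-hand
side of \eqref{main}. Affine maps give the other pairs in the statement.

Suppose that equality holds in \eqref{main}. Then \eqref{cheb} is an equality, so the
monotone function $F/F_0$ is constant. Hence
\[
\frac{\max|W_kf|}{\|f\|_2}=\frac{|W_kf_k(o)|}{\|f_k\|_2}.
\]
If the maximum is attained at $(b,\ell)$, Lemma~\ref{lem:point} shows that $f$ is a
multiple of $\pi(b,\ell)f_k$. Then $|W_kf|$ is a strictly decreasing function of the
distance to $(b,\ell)$, and $\Omega$ must be the ball centered there.
\end{proof}

The same argument gives the sharp $L^p$ and Wehrl-type inequalities.

\begin{corollary}
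Let $p>2n/(n+k-1)$, and let $f\in L^2(\R^n)$ satisfy
$\|W_kf\|_{L^p(\tau)}=\|W_kf_k\|_{L^p(\tau)}$. If $B$ is the ball centered at $o$ with
$\tau(B)=\tau(\Omega)$, and $\Phi:[0,\infty)\to[0,\infty)$ is convex with $\Phi(0)=0$,
then
\[
\int_\Omega|W_kf|^pd\tau\le\int_B|W_kf_k|^pd\tau,\qquad
\int_\HH\Phi(|W_kf|^p)\,d\tau\le\int_\HH\Phi(|W_kf_k|^p)\,d\tau .
\]
\end{corollary}

\begin{proof}
The condition on $p$ says that $W_kf_k\in L^p(\tau)$. The first inequality follows from
\eqref{cheb} with $p$-th powers in place of squares. It implies the second for
$\Phi(x)=(x-c)_+$ with $c\ge0$, because $\int(F-c)_+=\sup_s(\int_0^sF-cs)$ for
decreasing $F$. Every $\Phi$ in the statement is a positive superposition of these
functions.
\end{proof}

\section{Hyperbolic harmonic windows and the main theorem}

It is natural to ask whether Theorem~\ref{thm:main} has an analogue for the scalar
windows of \cite{KR}. Fix $\beta>n/2$ and put
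\[
a=\beta-\frac n2,\qquad p=\frac n\beta,\qquad
\phi(r)=\frac{2^{1-n/2}}{\Gamma(n/2)}\,r^{n/2}K_{n/2}(r).
\]
Then $\phi(t|\xi|)$ is the Fourier transform of the hyperbolic Poisson kernel
$P_t(y)=c_nt^n(t^2+|y|^2)^{-n}$, which has integral one. In this section
$\widehat\psi(\xi)=|\xi|^a\phi(|\xi|)$, a multiple of $|\xi|^\beta K_{n/2}(|\xi|)$, and
$C_\psi=\int_0^\infty r^{2a-1}\phi(r)^2dr$. To each $f$ we associate
\[
g=(-\Delta)^{a/2}f,\qquad u(\cdot,t)=P_t*g,\qquad w=W_\psi f=t^\beta u .
\]
We have $\Delta_hu=0$. Since $\psi$ is real, it is enough to consider real $f$.

\subsection{Balls are never extremal}

\begin{theorem}\label{thm:never}
For every $\beta>n/2$ and every hyperbolic ball $B$, we have
$\lambda_\psi(B)<\Lambda_\psi(\tau(B))$.
\end{theorem}

\begin{proof}
Suppose that equality holds for a ball $B$ of radius $R$, which we may center at $o$.
Let $f$ be a real maximizer of $R_\psi(\cdot,B)$. Then $B$ maximizes
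$\int_\Omega w^2d\tau$ among sets of its measure, so $\inf_B|w|\ge\sup_{B^c}|w|$. Thus
$|w|$ is constant on $\partial B$, and the constant is positive by analyticity. After
multiplying $f$ by a scalar,
\begin{equation}\label{bdry}
u=t^{-\beta}\quad\text{on }\partial B .
\end{equation}
By the maximum principle and analyticity, $u$ is radial in $y$, so $\widehat g$ is
radial. The eigenvalue equation for $f$ reads
\[
\lambda_\psi(B)\,C_\psi\,\widehat f(\xi)
=|\xi|^a\int_Bw\,t^\beta\phi(t|\xi|)\,e^{-iy\cdot\xi}\,d\tau .
\]
Since $0<\phi\le1$, it implies
\begin{equation}\label{low}
|\widehat g(\xi)|\le C|\xi|^{2\beta-n}.
\end{equation}
We show that \eqref{bdry} and \eqref{low} are incompatible. The facts on Bessel
functions that we use are in \cite[Chapter 9]{AS}.

\smallskip
\emph{Case 1: $\beta$ is not an integer.} We have
\[
u(y,t)=c\int_0^\infty\widehat g(r)\,\phi(tr)\,(|y|r)^{1-n/2}J_{n/2-1}(|y|r)\,r^{n-1}dr .
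\]
The function $x^{1-n/2}J_{n/2-1}(x)$ is entire in $x^2$. Hence the integral defines a
real analytic function of $(Y,t)$, where $Y=|y|^2$, in the region $t>0$, $Y>-t^2$. On
$\partial B$ we have $Y=2t\cosh R-t^2-1$, and this curve stays in the region for all
$t>e^{-R}$. So \eqref{bdry} continues analytically along the curve to $t>e^R$, where
$Y=-\eta^2$ with $\eta=(t^2-2t\cosh R+1)^{1/2}$.

Write $K_{n/2}(x)=x^{-1/2}e^{-x}\mathsf A(x)$ and
$I_{n/2-1}(x)=x^{-1/2}e^x\mathsf B(x)$. The continued identity is
\begin{equation}\label{cont}
t^{-\beta}=c'\Big(\frac t\eta\Big)^{(n-1)/2}\int_0^\infty\widehat g(r)\,
e^{-(t-\eta)r}\,\mathsf A(tr)\mathsf B(\eta r)\,r^{n-1}dr .
\end{equation}
Let $m=\lceil\beta\rceil$. Since $\beta>1$, we have $\beta<m<2\beta$. There are
polynomials $Q_j$ such that
\[
\mathsf A(x)\mathsf B(\theta x)=\sum_{j<m}Q_j(1/\theta)\,x^{-j}+O(x^{-m})
\]
uniformly for $x>0$ and $1/2\le\theta\le1$. For $x\ge1$ this follows from the
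asymptotic expansions of $K_{n/2}$ and $I_{n/2-1}$. For $x<1$ it holds because the
left-hand side is bounded.

Insert this into \eqref{cont} with $x=tr$ and $\theta=\eta/t$. All the resulting
integrals converge, by \eqref{low} and $m<2\beta$. The functions $t/\eta$ and $t-\eta$
are analytic in $1/t$ near $0$, with limits $1$ and $\cosh R$. We conclude that, as
$t\to\infty$, $t^{-\beta}$ equals an analytic function of $1/t$ plus $O(t^{-m})$. This
is impossible.

\smallskip
\emph{Case 2: $\beta$ is an integer.} In the ball model centered at $o$ we have
$1/t=|x-\zeta|^2/(1-|x|^2)$, where $\zeta\in S^n$ corresponds to $\infty$. So on
$\partial B$ the function $t^{-\beta}$ is a polynomial of degree $\beta$ in
$x\cdot\zeta$. Poisson extension from $S^n$, followed by restriction to $\partial B$,
commutes with rotations and is injective. It therefore multiplies the spherical
harmonics of each degree by a nonzero constant. Hence $u$ is the Poisson extension of a
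polynomial of degree at most $\beta$ in $x\cdot\zeta$. In the half-space model this
means that $g=\sum_{j=0}^\beta c_j(1+|y|^2)^{-j}$, and so
\[
\widehat g(\xi)=\sum_{j=1}^\beta c_j'\,|\xi|^{j-n/2}K_{j-n/2}(|\xi|)\qquad(\xi\ne0).
\]
Let $j$ be the least index with $c_j'\ne0$. The expansion of the $j$-th summand at the
origin contains the term $|\xi|^{2j-n}$, multiplied by $\log|\xi|$ if $2j-n$ is a
nonnegative even integer. No later summand contains this term. Thus \eqref{low} forces
$j=\beta$. But $|\xi|^aK_a(|\xi|)$ has a nonzero limit at the origin, which contradicts
\eqref{low}.
\end{proof}

\subsection{Extremal sets of large measure}
For $\beta<n$, the balls reappear as $s\to\infty$.

\begin{theorem}\label{thm:large}
Let $n/2<\beta<n$. Then
\begin{equation}\label{limit}
\lim_{s\to\infty}s^{2a/n}\big(1-\Lambda_\psi(s)\big)
=\frac{\Gamma(\beta)}{2a\,C_\psi\,\Gamma(n-\beta)}\Big(\frac{|S^n|}n\Big)^{2a/n}.
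\end{equation}
Moreover, suppose that $\tau(\Omega_j)=s_j\to\infty$ and
$(1-\lambda_\psi(\Omega_j))/(1-\Lambda_\psi(s_j))\to1$. Then there are hyperbolic balls
$B_j$ with $\tau(B_j)=s_j$ such that $\tau(\Omega_j\triangle B_j)=o(s_j)$.

If $\beta\ge n$, the limit on the left of \eqref{limit} is zero.
\end{theorem}

In the two lemmas below we assume $n/2<\beta<n$, that is, $1<p<2$. We use the sharp
Hardy--Littlewood--Sobolev inequality of E.~H.~Lieb \cite{Li}:
\[
\|(-\Delta)^{-a/2}g\|_2^2\le\frac{\Gamma(n-\beta)}{\Gamma(\beta)}\,|S^n|^{-2a/n}\|g\|_p^2,
\]
with equality if and only if $g(y)=c(\ell^2+|y-b|^2)^{-\beta}$ for some
$(b,\ell)\in\HH$ and some constant $c$. In our notation it reads
\begin{equation}\label{hls}
\|g\|_p\ge\kappa\|w\|_{L^2(\tau)},\qquad
\kappa^2=\frac{\Gamma(\beta)\,|S^n|^{2a/n}}{C_\psi\,\Gamma(n-\beta)} .
\end{equation}

For $\eps>0$ let
\[
E_\eps(w)=\eps^{p-2}\int_\HH\min(w^2,\eps^2)\,d\tau .
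\]
The key step is to write $E_\eps$ as the integral of a nonnegative density that
converges, as $\eps\to0$, to the density in the Hardy--Stein formula for $\|g\|_p^p$.
For $\eps\ge0$ define
\[
D_\eps[w]=\frac{G_\eps(|w|)}{n\beta}\,\frac{|\nabla_hu|^2}{u^2},\qquad
G_\eps(x)=\begin{cases}
\dfrac p{2-p}\,\eps^{p-2}x^2,&0\le x<\eps,\\[8pt]
\dfrac{2(p-1)}{2-p}\,x^p+\eps^p,&x\ge\eps.
\end{cases}
\]
These densities are covariant under affine maps. Note that
\begin{equation}\label{comp}
\frac{2(p-1)}{2-p}\le\frac{G_\eps(x)}{x^2\max(x,\eps)^{p-2}}\le\frac p{2-p}.
\end{equation}

\begin{lemma}\label{lem:id}
Let $f\in L^2(\R^n)$ be real and nonzero, and let $\gamma=\frac1{2a}+\frac1n$. Then
\[
E_\eps(w)=\int_\HH D_\eps[w]\,d\tau\quad(\eps>0),\qquad
\gamma\|g\|_p^p=\int_\HH D_0[w]\,d\tau,
\]
where $\|g\|_p=\infty$ if $g\notin L^p$. Moreover,
$E_\eta(w)\le\frac p{2(p-1)}E_\eps(w)$ whenever $\eta\ge\eps>0$.
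\end{lemma}

\begin{proof}
Let $N\in C^2(\R)$ satisfy $N(0)=N'(0)=0$, with $N''$ bounded, and let
$M(t)=\int N(u(y,t))\,dy$. All derivatives of $u$ are square integrable in $y$, and
$M(t)$ and $tM'(t)$ are $O(t^{-2a})$ by Plancherel's theorem. Integrating
$\Delta_hN(u)=N''(u)|\nabla_hu|^2$ in $y$ gives
\[
(t^{1-n}M')'=t^{-n-1}\int N''(u)|\nabla_hu|^2dy .
\]
Integrating twice from infinity, we obtain
\begin{equation}\label{green}
\int N(u(y,T))\,dy=\frac1n\int_{\{t>T\}}(t^n-T^n)\,N''(u)\,|\nabla_hu|^2\,d\tau .
\end{equation}

Take $N''(x)=p(p-1)(x^2+\delta^2)^{(p-2)/2}$, and let $\delta\to0$ and then $T\to0$. By
monotone convergence,
\[
\sup_T\|u(\cdot,T)\|_p^p=\frac{p(p-1)}n\int_\HH|w|^p\,\frac{|\nabla_hu|^2}{u^2}\,d\tau .
\]
As $p>1$, the left-hand side equals $\|g\|_p^p$. Since $\gamma=2/(\beta p(2-p))$, this
is the second identity.

Next let $F$ be even and $C^2$, with $F(0)=0$ and $F''$ bounded. Apply \eqref{green} to
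$N(x)=F(T^\beta x)$, and integrate against $T^{-n-1}dT$. Fubini's theorem applies
because $2\beta>n$ and $t^\beta|\nabla_hu|\in L^2(\tau)$. The substitution
$x=T^\beta|u|$ gives
\[
\int_\HH F(w)\,d\tau=\frac1{n\beta}\int_\HH
\bigg[\int_0^{|w|}\Big(\frac{|w|^p}{x^p}-1\Big)xF''(x)\,dx\bigg]
\frac{|\nabla_hu|^2}{u^2}\,d\tau .
\]
For $F(x)=\eps^{p-2}\min(x^2,\eps^2)$, the second derivative on $(0,\infty)$ is the
measure $2\eps^{p-2}(1_{(0,\eps)}dx-\eps\delta_\eps)$, and the bracket equals
$G_\eps(|w|)$. To justify this choice of $F$, average $F(\theta x)$ against a smooth
probability density in $\theta$ concentrated near $1$. The bracket becomes the same
average of $G_\eps(\theta|w|)$, which is $O(w^2)$, so dominated convergence applies.
This proves the first identity. The last assertion follows from it and \eqref{comp}.
\end{proof}

The next lemma is a concentration-compactness argument in the manner of P.-L.~Lions
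\cite{Lions}.

\begin{lemma}\label{lem:cc}
Let $\eps_j\to0$, and let $f_j$ be real with $\|w_j\|_{L^2(\tau)}=1$. Then
$\liminf E_{\eps_j}(w_j)\ge\gamma\kappa^p$.

If $E_{\eps_j}(w_j)\to\gamma\kappa^p$, then, along a subsequence and after affine maps
and changes of sign, $f_j\to f$ in $L^2$ and $D_{\eps_j}[w_j]\to D_0[w]$ in
$L^1(\tau)$. The limit satisfies $g=c(1+|y|^2)^{-\beta}$, with $c>0$ and
$\|g\|_p=\kappa$.
\end{lemma}

\begin{proof}
We may assume that $E_{\eps_j}(w_j)\to L<\infty$. Fix a small $\eta>0$. By
Lemma~\ref{lem:id}, for large $j$,
\[
\int_{\{|w_j|\le\eta\}}w_j^2\,d\tau\le C\eta^{2-p},
\]
with $C$ independent of $\eta$.

The functions $t\partial_{y_i}w_j$ and $t\partial_tw_j$ are wavelet transforms of $f_j$
with windows in $L^2$, so the $w_j$ are uniformly Lipschitz on $\HH$. Since
$\|w_j\|_{L^2(\tau)}=1$, the set $\{|w_j|>\eta\}$ is covered by a bounded number of unit
balls centered in it. After passing to a subsequence and grouping these balls, it is
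covered by balls of a fixed radius whose centers $z_j^1,\dots,z_j^J$ have mutual
distances tending to infinity.

For each $i$, move $z_j^i$ to $o$ by an affine map and pass to a weak limit $f^i$ of
the transformed functions. The wavelet transforms converge locally uniformly to
$w^i\not\equiv0$, and their gradients converge pointwise. The masses
$m_i=\|w^i\|^2_{L^2(\tau)}$ therefore satisfy
\[
1-C\eta^{2-p}\le\sum_im_i\le1 .
\]
Apply Fatou's lemma on large disjoint balls around the points $z_j^i$, and then use
Lemma~\ref{lem:id} and \eqref{hls}. We get
\[
L\ge\sum_i\int D_0[w^i]\,d\tau\ge\gamma\kappa^p\sum_im_i^{p/2}
\ge\gamma\kappa^p\big(\max_im_i\big)^{p/2-1}(1-C\eta^{2-p}).
\]
Letting $\eta\to0$ gives $L\ge\gamma\kappa^p$.

If $L=\gamma\kappa^p$, the same inequality shows that $\max_im_i\to1$ as $\eta\to0$.
Fix a subsequence and centers for which the limit $f$ has mass greater than $1/2$, and
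repeat the construction along this subsequence with smaller $\eta$. Two limits of mass
greater than $1/2$ cannot have diverging centers, so the largest limit is always an
affine image of $f$. Thus $f$ has mass $1$, and $f_j\to f$ strongly.

Fatou's lemma now gives $\gamma\|g\|_p^p\le\gamma\kappa^p$, so $g$ gives equality in
\eqref{hls}. A further affine map and a change of sign bring it to the stated form.
Finally, the nonnegative densities converge almost everywhere and their integrals
converge to the integral of the limit, so they converge in $L^1(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We repeatedly use the substitution $t=\eps^{1/\beta}\sigma$. It turns $d\tau$ into
$\eps^{-p}d\tau'$, where $d\tau'=\sigma^{-n-1}dy\,d\sigma$, and it turns $w/\eps$ into
$\sigma^\beta u(y,\eps^{1/\beta}\sigma)$.

\smallskip
\emph{The upper bound.} Here $\beta>n/2$ is arbitrary. Let $f\neq0$ be such that $g$ is
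bounded and continuous and $g^+=\sup_t|u(\cdot,t)|$ belongs to $L^p$. The function
$\min(\sigma^\beta g^+,1)^2$ is $\tau'$-integrable. By dominated convergence, as
$\eps\to0$,
\[
\eps^p\,\tau\{|w|>\eps\}\to\frac{\|g\|_p^p}n,\qquad
\eps^{p-2}\int_{\{|w|\le\eps\}}w^2\,d\tau\to\frac{\|g\|_p^p}{2a}.
\]
Choose $\eps$ so that $\tau\{|w|>\eps\}=s$. Since $(2-p)/p=2a/n$, we obtain
\begin{equation}\label{upper}
\limsup_{s\to\infty}\,(ns)^{2a/n}\big(1-\Lambda_\psi(s)\big)
\le\frac{\|g\|_p^2}{2a\,\|w\|^2_{L^2(\tau)}}.
\end{equation}

If $\beta<n$, take $g=(1+|y|^2)^{-\beta}$. Then $g^+\in L^p$ by the maximal theorem, and
the right-hand side of \eqref{upper} is $\kappa^2/(2a)$. This is the upper bound in
\eqref{limit}.

If $\beta\ge n$, let $\nu\ne0$ be a finite real combination of point masses whose
moments of order less than $m$ vanish, with $m$ large. Take $g=\chi_\delta*\nu$, where
$\chi_\delta$ is a standard mollifier. Then $f\in L^2$, and Taylor's formula for $P_t$
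gives $g^+(y)=O(|y|^{-n-m})$, so \eqref{upper} applies. Let $\delta\to0$. If $\beta>n$,
then $\|g\|_p\to0$ while $\|f\|_2$ has a positive limit. If $\beta=n$, then $\|g\|_1$
stays bounded while $\|f\|_2\to\infty$. In both cases the right-hand side of
\eqref{upper} tends to zero, which proves the last assertion of the theorem.

\smallskip
\emph{The lower bound.} From now on $\beta<n$. Let $\tau(\Omega_j)=s_j\to\infty$, and
let $f_j$ be a real maximizer for $\Omega_j$ with $\|w_j\|_{L^2(\tau)}=1$. Define
$\eps_j$ by $ns_j=\kappa^p\eps_j^{-p}$. Comparing integrands, we find
\begin{equation}\label{split}
\eps_j^{p-2}\big(1-\lambda_\psi(\Omega_j)\big)+\frac{\kappa^p}n
=E_{\eps_j}(w_j)+\eps_j^{p-2}
\int_{\Omega_j\triangle\{|w_j|>\eps_j\}}|w_j^2-\eps_j^2|\,d\tau .
\end{equation}
By Lemma~\ref{lem:cc},
\[
1-\lambda_\psi(\Omega_j)\ge(1-o(1))\,\frac{\kappa^p\eps_j^{2-p}}{2a}
=(1-o(1))\,\frac{\kappa^2}{2a}\,(ns_j)^{-2a/n}.
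\]
This completes the proof of \eqref{limit}.

\smallskip
\emph{The shape.} Suppose that the sets $\Omega_j$ are as in the theorem. Then
$E_{\eps_j}(w_j)\to\gamma\kappa^p$, and the last term of \eqref{split} tends to zero.
It suffices to find the balls along a subsequence of any given subsequence, so we may
assume the conclusion of Lemma~\ref{lem:cc}.

Fix $\sigma>0$ and put $T_j=\eps_j^{1/\beta}\sigma$. We claim that
$g_j:=u_j(\cdot,T_j)$ converges to $g$ in measure. Apply \eqref{green} with
$N''(x)=(x^2+\sigma^{-2\beta})^{(p-2)/2}$. For $t\ge T_j$ we have
$\eps_jt^{-\beta}\le\sigma^{-\beta}$, so \eqref{comp} gives
\[
t^nN''(u_j)\,|\nabla_hu_j|^2\le C\,D_{\eps_j}[w_j].
\]
The right-hand side converges in $L^1(\tau)$. By dominated convergence, and by
\eqref{green} for $u$ with $T\to0$,
\[
\int N(g_j)\,dy\to\frac1n\int_\HH t^nN''(u)|\nabla_hu|^2\,d\tau=\int N(g)\,dy .
\]
Also $(-\Delta)^{-a/2}(g_j-g)\to0$ in $L^2$, because $f_j\to f$ and $T_j\to0$. The
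function $N'(g)$ lies in every Sobolev space $H^m$, so $\int N'(g)(g_j-g)\,dy\to0$.
Therefore
\[
\int\big[N(g_j)-N(g)-N'(g)(g_j-g)\big]\,dy\to0 .
\]
Since $N$ is strictly convex and $g$ is bounded, the claim follows.

In the variables $(y,\sigma)$, the claim shows that $w_j/\eps_j\to\sigma^\beta g(y)$
locally in measure. Let $\Omega_j'$ be the set $\Omega_j$ in these variables. As the
last term of \eqref{split} tends to zero, $\Omega_j'$ converges locally in measure to
\[
\Omega'=\{\sigma^\beta g>1\}=\{1+|y|^2<c^{1/\beta}\sigma\}.
\]
Since $\tau'(\Omega_j')=\kappa^p/n=\tau'(\Omega')$, it follows that
$\tau'(\Omega_j'\triangle\Omega')\to0$.

Let $B_j$ be the ball centered at $o$ with measure $s_j$, and let $R_j$ be its radius.
We have $ns_j\sim2^{-n}|S^n|e^{nR_j}$ and $\kappa^p=\|g\|_p^p=2^{-n}|S^n|c^p$. Hence
$\eps_j^{1/\beta}e^{R_j}\to c^{1/\beta}$. By \eqref{dist}, in the new variables $B_j$
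becomes
\[
B_j'=\{1+|y|^2+\eps_j^{2/\beta}\sigma^2<2\eps_j^{1/\beta}\sigma\cosh R_j\}.
\]
These sets converge almost everywhere to $\Omega'$ and have the same $\tau'$-measure as
$\Omega'$. Thus $\tau'(\Omega_j'\triangle B_j')\to0$, that is,
$\tau(\Omega_j\triangle B_j)=o(s_j)$.
\end{proof}

Theorems~\ref{thm:never} and~\ref{thm:large} show that the Faber--Krahn inequality with
balls fails for the hyperbolic harmonic windows, and that for $\beta<n$ the shape of
the extremal sets is still asymptotically that of a ball. We do not determine the
extremal sets of these windows for a fixed $s$, nor the true order of
$1-\Lambda_\psi(s)$ when $\beta\ge n$. We also do not know whether, for $n\ge2$, some
scalar radial window makes balls extremal for every $s$, as the vector-valued windows
of Theorem~\ref{thm:main} do.

\begin{thebibliography}{99}
\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions},
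National Bureau of Standards, 1964.
\bibitem{AD} L.~D.~Abreu and M.~D\"orfler, An inverse problem for localization
operators, \emph{Inverse Problems} 28 (2012), 115001.
\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund, On higher gradients of harmonic
functions, \emph{Studia Math.} 24 (1964), 211--226.
\bibitem{Ch} G.~Chiti, A reverse H\"older inequality for the eigenfunctions of linear
second order elliptic operators, \emph{Z. Angew. Math. Phys.} 33 (1982), 143--148.
\bibitem{FS} M.~Felsberg and G.~Sommer, The monogenic signal, \emph{IEEE Trans. Signal
Process.} 49 (2001), 3136--3144.
\bibitem{Fr} R.~L.~Frank, Sharp inequalities for coherent states and their optimizers,
\emph{Adv. Nonlinear Stud.} 23 (2023).
\bibitem{GKMR} J.~G\'omez, D.~Kalaj, P.~Melentijevi\'c and J.~P.~G.~Ramos, Uniform
stability of concentration inequalities and applications, arXiv:2411.16010.
\bibitem{Ka} D.~Kalaj, Contraction property of certain classes of
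log-$\mathcal M$-subharmonic functions in the unit ball, \emph{J. Funct. Anal.} 286
(2024).
\bibitem{Ka2} D.~Kalaj, The Gromov--Ros conjecture for rank-one symmetric spaces of
noncompact type, arXiv:2607.20055.
\bibitem{KR} D.~Kalaj and J.~P.~G.~Ramos, A Faber--Krahn type inequality for
log-subharmonic functions in the hyperbolic ball, arXiv:2303.08069.
\bibitem{Ku} A.~Kulikov, Functionals with extrema at reproducing kernels, \emph{Geom.
Funct. Anal.} 32 (2022), 938--949.
\bibitem{KNOT} A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli, A monotonicity
theorem for subharmonic functions on manifolds, arXiv:2212.14008.
\bibitem{Li} E.~H.~Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related
inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.
\bibitem{Lions} P.-L.~Lions, The concentration-compactness principle in the calculus of
variations. The limit case, Part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.
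\bibitem{NT} F.~Nicola and P.~Tilli, The Faber--Krahn inequality for the short-time
Fourier transform, \emph{Invent. Math.} 230 (2022), 1--30.
\bibitem{RT} J.~P.~G.~Ramos and P.~Tilli, A Faber--Krahn inequality for wavelet
transforms, \emph{Bull. Lond. Math. Soc.} 55 (2023), 2018--2034.
\bibitem{Sch} E.~Schmidt, Beweis der isoperimetrischen Eigenschaft der Kugel im
hyperbolischen und sph\"arischen Raum jeder Dimensionenzahl, \emph{Math. Z.} 49 (1943),
1--109.
\bibitem{SW} E.~M.~Stein and G.~Weiss, On the theory of harmonic functions of several
variables. I, \emph{Acta Math.} 103 (1960), 25--62.
\bibitem{Ta} G.~Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm.
Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.
\bibitem{UV} M.~Unser and D.~Van De Ville, Wavelet steerability and the higher-order
Riesz transform, \emph{IEEE Trans. Image Process.} 19 (2010), 636--652.
\end{thebibliography}
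\end{document}
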